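\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Lam}{\Lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\ls}{\lesssim}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\no}[1]{\lVert #1\rVert}
\newcommand{\Fin}{F_{\mathrm{in}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\ash}{arcsinh}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\title[SQG near Couette flow]{On the sharp stability threshold of Couette flow for the supercritical and inviscid SQG equations in analytic classes}
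\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the surface quasi-geostrophic (SQG) equation in a Couette flow on $\T\times\R$. For every supercritical dissipation $\nu\Lam^\kappa$, $0<\kappa<1$, analytic perturbations of size $\eps\leq c/\log(1/\nu)$ give global smooth solutions whose profile stays of size $\eps$. Without dissipation, the profile stays analytic and of size $\eps$ up to time $e^{c/\eps}$. Both results are optimal up to the value of $c$. In the time variable $\eps\log t$ the profile converges to a solution of a hydrostatic equation which contains the De Gregorio model, and it can grow by an arbitrary factor. In particular, the Bedrossian--Masmoudi stability theorem for the Euler equation fails for SQG, even for entire data. The proof expands the nonlocal operators into multilinear multipliers in coordinates adapted to the mean flow, and uses a cancellation in the nonlinearity to control the echoes.
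\end{abstract}

\maketitle

\section{Introduction}

The SQG equation in a Couette flow, posed for $(x,y)\in\T\times\R$, is
\begin{align}\label{sqg}
\begin{cases}
\pa_t\theta+y\pa_x\theta+u\cdot\nabla\theta+\nu\Lam^\kappa\theta=0,\\
u=(-\pa_y\psi,\pa_x\psi),\quad \psi=\Lam^{-1}\theta,
\end{cases}
\end{align}
where $\T=\R/2\pi\Z$, $\Lam=(-\Delta)^{1/2}$ and $\nu\geq0$. Throughout, $0<\kappa<1$. Thus the dissipation is \textit{supercritical} when $\nu>0$, and the equation is \textit{inviscid} when $\nu=0$.

The mathematical study of SQG began with Constantin, Majda and Tabak \cite{cmt}. Without the shear, smooth solutions are global for $\kappa>1$ \cite{resnick}, for $\kappa=1$ \cite{cv,knv}, and for logarithmically supercritical dissipation \cite{dksv}. For $\kappa<1$, Biswas, Martinez and Silva \cite{bms} used the Gevrey norms of Foias and Temam \cite{ft} to show that data in critical Besov spaces produce Gevrey regular solutions. The optimal Gevrey exponent was found by Li \cite{li}. These solutions are global when the critical norm of the datum is at most $c\nu$. The central question is how far beyond this size regularity persists. It is known to persist when $\kappa$ is close to $1$ in terms of the datum \cite{czv}, under strong dispersion \cite{cmx}, for small perturbations of radial data \cite{bd}, and for certain specially structured large data \cite{zl}.

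For the two-dimensional Euler and Navier--Stokes equations, mixing by a shear gives stability for data whose size does not depend on $\nu$. Bedrossian and Masmoudi \cite{bm} proved that a Gevrey perturbation of Couette flow of size $\eps$ keeps a profile of size $\eps$ for all time. Bedrossian, Masmoudi and Vicol \cite{bmv} made this uniform in the viscosity. A Gevrey assumption is needed because of echoes \cite{dm}. The reason for stability is that the stream function of a sheared wave decays like $t^{-2}$. For SQG it decays like $t^{-1}$, which just fails to be integrable, and Ionescu and Jia \cite{ij} gave heuristic reasons why inviscid damping should not produce global SQG solutions.

This paper determines how much of the mechanism survives for analytic data. It survives up to time $e^{c/\eps}$ (Theorem \ref{thm:inv}). This is long enough to give global regularity, in the whole supercritical range, for data of size $c/\log(1/\nu)$ in place of $c\nu$ (Theorem \ref{thm:diss}). On the time scale $e^{c/\eps}$ the profile obeys a new nonlinear equation (Theorem \ref{thm:limit}), and this equation shows that neither bound can be improved (Theorem \ref{thm:sharp}). We do not settle the large data problem for SQG without shear. Sharpness refers to the uniform bound on the profile, and we make no claim of blow-up.

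The change of coordinates, and the idea of a Fourier weight that follows the Orr resonances, come from \cite{bm}. As in \cite{bms}, we treat the nonlinear terms as multilinear Fourier multipliers. Three further points give the sharp time scale. We take as unknown the \textit{density} of $\theta$ in the new coordinates. We expand $\Lam^{-1}$ and $\Lam^\kappa$ in these coordinates by first order resolvents, which produces symbol bounds with no logarithmic loss. At resonant frequencies we write the nonlinearity in double divergence form, a resolvent version of the cancellation found by Resnick \cite{resnick}.

Section \ref{sect:notation} fixes the notation, and Section \ref{sect:results} states the results. Section \ref{sect:prelim} contains the resolvent expansions and the weight, and Section \ref{sect:multi} the multilinear estimates. The stability theorems are proved in Section \ref{sect:stab} and their sharpness in Section \ref{sect:sharp}. The weight is constructed in the Appendix (Section \ref{sect:app}).

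\section{Notation}\label{sect:notation}

\subsection{Analytic norms}
We write $f=\sum_k\int\hat f(k,\eta)e^{i(kx+\eta y)}d\eta$, so that products become convolutions. For $\xi=(k,\eta)\in\Z\times\R$ we set $|\xi|=|k|+|\eta|$ and $\jb{\xi}=1+|\xi|$, and $\int d\xi$ stands for $\sum_k\int d\eta$. The $x$-average of $f$ is $\bar f$, and $f_{\neq}=f-\bar f$. For $\lambda>0$ let
\[
\no{f}_\lambda:=\int e^{\lambda|\xi|}|\hat f(\xi)|\,d\xi,\qquad \no{f}_{\cA_\lambda}:=\no{f}_\lambda+\no{f}_{L^1}.
\]
We fix a radius $\lambda_0>0$ and put $\beta:=\nu^{1/(1+\kappa)}$. Unless stated otherwise, constants depend only on $\kappa$ and $\lambda_0$. Integration by parts gives
\begin{align}\label{gn}
\no{f}_{H^m}^2\ls_m\no{f}_{L^1}\no{f}_{W^{2m,\infty}}.
\end{align}

\subsection{Solutions and their profile}
Since \eqref{sqg} is autonomous, we prescribe data at $t=1$. For a datum in $H^m$, $m\geq3$, the usual energy method gives a unique maximal solution in $C([1,T^*);H^m)$, which continues as long as its $H^3$ norm is bounded. Its $L^r$ norms do not increase (cf. \cite{cc}), and
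\begin{align}\label{energy}
\frac{d}{dt}\no{\theta}_{H^m}^2+2\nu\no{\Lam^{\kappa/2}\theta}_{H^m}^2\ls_m(1+\no{\nabla u}_{L^\infty}+\no{\nabla\theta}_{L^\infty})\no{\theta}_{H^m}^2 .
\end{align}
The mean of $u_1$ is $U=H\bar\theta$, where $H$ is the Hilbert transform. The \textit{profile} $F$ is obtained by undoing the mean flow:
\begin{align}\label{profile}
F(t,x,y):=\theta(t,x+\Phi(t,y),y),\qquad \Phi(t,y):=ty+\int_1^tU(s,y)\,ds .
\end{align}
We describe the datum by $\Fin:=F(1)$, that is, $\theta(1,x,y)=\Fin(x-y,y)$. Note that $\no{\Fin}_{\cA_{\lambda}}\leq\no{\theta(1)}_{\cA_{2\lambda}}$.

\subsection{Adapted coordinates}
Following \cite{bm}, let $v=\Phi/t$ and $z=x-tv$. Write the inverse of $y\mapsto v$ as $y=v+p(t,v)$. We use the same letters for $\psi$ and $U$ in the new coordinates, and we write $f(t,z,v)$ for $\theta$. Set
\[
q:=\pa_vp,\qquad \rho:=(1+q)f,\qquad g:=\frac{p+U}{t},\qquad \pa:=\pa_v-t\pa_z .
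\]
Then $\pa_x=\pa_z$ and $\pa_y=(1+q)^{-1}\pa$. At fixed $y$ we have $\pa_t(tv)=y+U$ and $\pa_tv=g$. Hence $\pa_tp=-g(1+q)$, and \eqref{sqg} becomes
\begin{align}\label{system}
\begin{cases}
\pa_t\rho+\cN+\nu(1+q)\Lam^\kappa\theta=0,&\rho(1)=\Fin,\\
\pa_t(tp)=-U-(p+U)q,& p(1)=0,
\end{cases}
\end{align}
where
\begin{align}\label{N1}
\cN=\pa_v(g\rho)+\pa_z\psi_{\neq}\,\pa_vf-\pa_v\psi_{\neq}\,\pa_zf .
\end{align}
The computation is reversible whenever $\no{q}_{L^\infty}<1$.

For a frequency $\xi=(k,\eta)$ dual to $(z,v)$ we define
\[
\zeta:=\eta-kt,\qquad \omega:=(k^2+\zeta^2)^{1/2},\qquad
a(\xi):=\begin{cases}1+t/\omega,&k\neq0,\\ 1,&k=0.\end{cases}
\]
The \textit{resonant set} is $\cR_t:=\{\xi:k\neq0,\ \omega\leq t/4\}$. Outside $\cR_t$ we have $a\leq5$, while
\begin{align}\label{res}
a\leq 2t/\omega\quad\text{and}\quad 1\leq|k|\leq2|\xi|/t\qquad\text{on }\cR_t .
\end{align}

\section{Main Results}\label{sect:results}

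\begin{thm}\label{thm:inv}
Let $\nu=0$. There are $c,C,\eps_0>0$ such that, if $\no{\Fin}_{\cA_{\lambda_0}}\leq\eps\leq\eps_0$, then $T^*>e^{c/\eps}$. For $1\leq t\leq e^{c/\eps}$, the profile $F(t)$ extends holomorphically to $|\im x|,|\im y|<\lambda_0/4$ and is bounded there by $C\eps$. Moreover, for every $m$,
\[
\no{F(t)}_{H^m}\leq C_m\eps,\qquad \no{u_2(t)}_{L^\infty}\leq C\eps/t .
\]
\end{thm}

\begin{thm}\label{thm:diss}
Let $0<\kappa<1$. There are $c,C,\nu_0>0$ such that, if $0<\nu\leq\nu_0$ and
\[
\no{\Fin}_{\cA_{\lambda_0}}\leq\eps\leq\frac{c}{\log(1/\nu)},
\]
then the solution of \eqref{sqg} is global and smooth. For all $t\geq1$,
\[
\no{F(t)}_{H^7}\leq C\eps,\qquad \no{\theta_{\neq}(t)}_{L^2}\leq C\eps\exp\bigl(-\nu^{1/(1+\kappa)}t/32\bigr).
\]
\end{thm}

After rescaling, Theorem \ref{thm:diss} is a statement about large data.

\begin{cor}\label{cor:large}
Let $0<\kappa<1$ and let $\Gamma$ be large. The equation
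\[
\pa_t\vartheta+\Gamma y\pa_x\vartheta+\nabla^\perp\Lam^{-1}\vartheta\cdot\nabla\vartheta+\Lam^\kappa\vartheta=0
\]
has a global smooth solution for every datum with $\no{\vartheta(0)}_{\cA_{2\lambda_0}}\leq c\,\Gamma/\log\Gamma$.
\end{cor}

Indeed, $\theta(t)=\Gamma^{-1}\vartheta((t-1)/\Gamma)$ solves \eqref{sqg} with $\nu=1/\Gamma$.

On the time scale of Theorem \ref{thm:inv}, the profile is governed by the \textit{hydrostatic SQG equation}
\begin{align}\label{hydro}
\pa_\tau G+\pa_x\Psi\,\pa_yG-\pa_y\Psi\,\pa_xG=0,\qquad \Psi=|D_x|^{-1}G_{\neq}.
\end{align}

\begin{thm}\label{thm:limit}
Let $\nu=0$ and $\Fin=\eps F_*$, with $\no{F_*}_{\cA_{\lambda_0}}\leq1$. As $\eps\to0$, the functions $\eps^{-1}F(e^{\tau/\eps})$ converge, locally uniformly on $[0,c]\times\T\times\R$, to the analytic solution of \eqref{hydro} with $G(0)=F_*$.
\end{thm}

The last result shows that $c$ cannot be taken arbitrarily large in Theorems \ref{thm:inv} and \ref{thm:diss}, whatever the value of $C$.

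\begin{thm}\label{thm:sharp}
Let $F_*=ye^{-y^2}(-\sin x+b\sin2x)$, where $b\neq0$ is a sufficiently small constant. For every $M>0$ there are $L,\eps_1>0$ with the following property. If $0<\eps\leq\eps_1$ and $0\leq\nu\leq e^{-3L/\eps}$, then the solution with $\Fin=\eps F_*$ satisfies
\[
\no{F(t)}_{H^7}>M\eps\qquad\text{for some }t\leq e^{L/\eps},\ t<T^* .
\]
\end{thm}

For $\nu>0$ the hypothesis on $\nu$ reads $\eps\geq3L/\log(1/\nu)$. For $\nu=0$ the theorem shows that no estimate $\sup_{t\geq1}\no{F(t)}_{H^7}\leq C\eps$ holds, in contrast with the Euler equation \cite{bm}.

\section{Preliminary estimates}\label{sect:prelim}

Fix $t$, and suppose that $\hat\rho\in L^1$ and $\no{\hat q}_{L^1}<1$. A \textit{chain of length $j\geq0$ with symbol $m$} is the function whose Fourier transform at $(k,\eta)$ is
\[
\int_{\eta_0+\dots+\eta_j=\eta}m\ \hat\rho(k,\eta_0)\,\hat q(\eta_1)\cdots\hat q(\eta_j).
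\]
Along a chain we put $\zeta_i=\eta_0+\dots+\eta_i-kt$ and $\omega_i=(k^2+\zeta_i^2)^{1/2}$. For example, $f=\sum_j(-q)^j\rho$ is a sum of chains with symbols $\pm1$.

For $\mu>0$ let $\phi_\mu:=(\mu^2-\Delta_{x,y})^{-1}\theta$. We use the classical formulas
\begin{align}\label{balak}
\begin{gathered}
\psi_{\neq}=\frac2\pi\int_0^\infty(\phi_\mu)_{\neq}\,d\mu,\qquad u_1=-\frac2\pi\int_0^\infty\pa_y\phi_\mu\,d\mu,\\
\Lam^\kappa\theta=c_\kappa\int_0^\infty\mu^{\kappa-1}(\theta-\mu^2\phi_\mu)\,d\mu .
\end{gathered}
\end{align}

\begin{lem}\label{lem:chain}
Let $\sigma=(k^2+\mu^2)^{1/2}$. The functions $\phi_\mu$ and $\pa_y\phi_\mu$ are sums over $j\geq0$ of chains whose symbols $X_j$ and $Y_j$ satisfy
\begin{gather}
\sigma^2|X_j|\leq1,\qquad \sigma|X_j|\leq\omega_0^{-1},\qquad|Y_j|\leq\omega_0^{-1},\label{XYsup}\\
\int_0^\infty|X_j|\,d\mu\leq\frac\pi2\,\frac{j+1}{\omega_0},\qquad\int_0^\infty|Y_j|\,d\mu\leq\frac\pi2\,(j+1).\label{XYint}
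\end{gather}
Consequently, $\psi_{\neq}$ and $U$ are sums of chains with symbols bounded by $(j+1)/\omega_0$ and $j+1$, respectively. For $j=0$, the symbol of $\psi_{\neq}$ is $1/\omega_0$.

If $\jb{\xi}^2\hat\rho$ and $\jb{\eta}^2\hat q$ are also integrable, then $(1+q)\Lam^\kappa\theta=\omega(D)^\kappa\rho+\cE$, where $\cE$ is a sum over $j\geq1$ of chains with symbols
\begin{align}\label{Ej}
|E_j|\ls|\zeta_j|\max(\omega_0,\omega_j)^{\kappa-1}.
\end{align}
\end{lem}

\begin{proof}
On the mode $k$, let $\phi_\pm$ be the unique bounded solution of $(\sigma\pm\pa_y)\phi_\pm=\theta$. Multiplying by $1+q$ gives
\begin{align}\label{first}
(\sigma\pm\pa)\phi_\pm=\rho-\sigma q\phi_\pm .
\end{align}
Since $\sigma(\sigma\pm\pa)^{-1}$ has norm at most one on $\mathcal{F}L^1$, we may solve \eqref{first} by a Neumann series. The $j$-th terms of $\phi_+$ and $\phi_-$ have symbols $(-1)^j\sigma^{-1}\Pi$ and $(-1)^j\sigma^{-1}\overline\Pi$, where
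\[
\Pi=s_0s_1\cdots s_j,\qquad s_i=\frac{\sigma}{\sigma+\mathrm{i}\zeta_i}.
\]
Now $\phi_\mu=(\phi_++\phi_-)/2\sigma$ and $\pa_y\phi_\mu=(\phi_--\phi_+)/2$. Hence
\[
|X_j|=\sigma^{-2}|\re\Pi|,\qquad|Y_j|=\sigma^{-1}|\im\Pi| .
\]
Because $|s_i|=\sigma(\mu^2+\omega_i^2)^{-1/2}\leq1$, we obtain \eqref{XYsup}.

For numbers in the unit disc, the imaginary part of a product is bounded by the sum of the moduli of the imaginary parts. With $r_i:=|\im s_i|/\sigma=|\zeta_i|/(\mu^2+\omega_i^2)$, this gives
\[
|Y_j|\leq\sum_{i=0}^jr_i,\qquad|X_j|\leq\frac1{\mu^2+\omega_0^2}+r_0\sum_{i=1}^jr_i .
\]
Since $\int_0^\infty r_i\,d\mu\leq\pi/2$ and $r_0\leq1/\omega_0$, we obtain \eqref{XYint}. The bounds for $\psi_{\neq}$ and $U$ follow from \eqref{balak}.

Finally, \eqref{first} says that $\sigma(1+q)\phi_\pm=\rho\mp\pa\phi_\pm$. So for $j\geq1$ the $j$-th symbol of $(1+q)\phi_\mu$ is $(-1)^j\zeta_j\sigma^{-3}\im\Pi$. The term $j=0$ contributes $\omega(D)^\kappa\rho$ to $(1+q)\Lam^\kappa\theta$. Using $|\Pi|\leq\min(|s_0|,|s_j|)$, we get
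\[
|E_j|\ls|\zeta_j|\int_0^\infty\mu^{\kappa-1}\bigl(\mu^2+\max(\omega_0,\omega_j)^2\bigr)^{-1/2}d\mu .
\]
This is \eqref{Ej}, because $0<\kappa<1$.
\end{proof}

The divergence form \eqref{N2} below is the source of the cancellation. Since $\theta=(\mu^2-\Delta)\phi_\mu$, we have
\[
\theta\,\pa_y\phi_\mu=\tfrac12\pa_y\bigl(\mu^2\phi_\mu^2+(\pa_x\phi_\mu)^2-(\pa_y\phi_\mu)^2\bigr)-\pa_x(\pa_x\phi_\mu\,\pa_y\phi_\mu).
\]
Therefore $(u_1\theta)_{\neq}=-\pa_yQ_1+\pa_xQ_2$, where
\begin{align*}
Q_1&=\frac1\pi\int_0^\infty\bigl(\mu^2\phi_\mu^2+(\pa_x\phi_\mu)^2-(\pa_y\phi_\mu)^2\bigr)_{\neq}\,d\mu,\\
Q_2&=\frac2\pi\int_0^\infty(\pa_x\phi_\mu\,\pa_y\phi_\mu)_{\neq}\,d\mu .
\end{align*}
Next, $\pa_v(g\rho)=\pa(g\rho)+(p+U)\pa_z\rho$. The sum of $U\pa_z\rho$ and the last two terms of \eqref{N1} is $(1+q)\,\nabla\cdot(u\theta)$. We conclude that
\begin{align}\label{N2}
\cN=\pa\bigl(g\rho+f\,\pa_z\psi_{\neq}-\pa_zQ_1\bigr)+\pa_z^2\bigl((1+q)Q_2\bigr)+p\,\pa_z\rho .
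\end{align}
This identity holds for every smooth pair $(\rho,p)$ as above, and not only for solutions.

We now describe the weight. Let $\ell=\ell(t,\eta)$ be an integer nearest to $|\eta|/t$, and let $r=|\eta|-\ell t$. With $t_0=t_0(\lambda_0)\geq4$ as chosen in the Appendix, put
\[
\chi(t,\eta):=\frac{\ell}{\sqrt{1+r^2}}\ \text{ for }t\geq t_0,\qquad\chi:=0\ \text{ for }t<t_0 .
\]
Given frequencies $\xi_1,\dots,\xi_n$, we denote by $\xi$ their sum and by $\xi_*$ one of largest length, which we call the \textit{top} frequency. We denote by $P$ the product of $\jb{\xi_i}$ over the other $n-1$ frequencies. A partial sum has length at most $P$ if it omits $\xi_*$, and at most $n|\xi_*|$ in any case.

\begin{lem}\label{lem:weight}
Let $0\leq\nu\leq1$, $0<\delta\leq1$ and $\delta\log T\leq\lambda_0/8$. There is a weight $A(t,\xi)>0$, $1\leq t\leq T$, locally Lipschitz in $t$, with the following properties.
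\begin{enumerate}[(i)]
\item $A(1,\xi)\ls e^{\lambda_0|\xi|}$ and $A(t,\xi)\gtrsim a(\xi)\jb{\xi}^{22}e^{\lambda_0|\xi|/2}$. For $k\neq0$ the lower bound holds with an extra factor $e^{\beta t/8}$.
\item $\pa_t\log A\leq-\delta\jb{\xi}/t-\chi$ if $k=0$, and $\pa_t\log A\leq-\delta\jb{\xi}/t+\nu\omega^\kappa/2$ if $k\neq0$.
\item $\displaystyle\frac{A(t,\xi)}{a(\xi)}\leq C^nP^{-4}\prod_{i=1}^n\frac{A(t,\xi_i)}{a(\xi_i)}$.
\end{enumerate}
\end{lem}

With this weight we define
\begin{gather*}
|\varphi|_t:=\int A(t,\xi)|\hat\varphi(t,\xi)|\,d\xi,\qquad
\no{\varphi}_X:=\sup_{1\leq t\leq T}|\varphi|_t+\delta\int_1^T|\jb{D}\varphi|_t\,\frac{dt}t,\\
\cD(\rho):=\nu\int_1^T|\omega(D)^\kappa\rho|_t\,dt,\qquad\cG(q):=\int_1^T|\chi(t,D)q|_t\,dt .
\end{gather*}

\section{Multilinear estimates}\label{sect:multi}

\begin{prop}\label{prop:multi}
Assume in addition that $\nu T\leq\delta$. There is $c_0>0$ such that, if $\no{q}_X\leq c_0$, then
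\begin{align}\label{multi}
\int_1^T\bigl(|\cN|_t+\nu|\cE|_t\bigr)dt\ls\delta^{-1}\no{\rho}_X\bigl(\no{\rho}_X+\no{p}_X\bigr)+\bigl(\no{\rho}_X+\cD(\rho)\bigr)\bigl(\no{q}_X+\cG(q)\bigr).
\end{align}
The corresponding estimate holds for the difference of two pairs $(\rho,p)$.
\end{prop}

We use \eqref{N1} for output frequencies outside $\cR_t$, and \eqref{N2} for those in $\cR_t$. By Lemma \ref{lem:chain}, each of these formulas is a series of multilinear multipliers, with $O(n)$ terms of degree $n$. In each term one input is $\rho$, a second is $\rho$ or $p$, and the other $n-2$ are $q$. We will show that, except for $p\,\pa_z\rho$, every symbol $m$ satisfies
\begin{align}\label{good}
a(\xi)|m|\ls n^2P\,\frac{\jb{\xi_*}}t\prod_{i=1}^na(\xi_i).
\end{align}
Suppose that \eqref{good} holds. We apply Lemma \ref{lem:weight}(iii), place the top input in the integrated part of the $X$ norm, and place the others in the supremum part. The term then contributes at most
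\[
C^n\delta^{-1}\no{\rho}_X(\no{\rho}_X+\no{p}_X)\no{q}_X^{n-2}
\]
to \eqref{multi}. These bounds are summable if $c_0$ is small. All our estimates are multilinear, so they also apply to differences.

We repeatedly use that $1/\omega(\xi_i)\leq a(\xi_i)/t$ when $k_i\neq0$.

\subsection{Case: $\xi\notin\cR_t$}
Here $a(\xi)\leq5$. The symbols of $\pa_v(g\rho)=t^{-1}\pa_v((p+U)\rho)$ are bounded by $n|\xi|/t\leq n^2\jb{\xi_*}/t$.

In the two remaining terms of \eqref{N1}, let $\xi'$ and $\xi''$ be the frequencies of $\psi_{\neq}$ and $f$. Let $\xi_1$ be the frequency of the input $\rho$ in the chain for $\psi_{\neq}$. The symbol is bounded by
\[
|\xi'||\xi''|\,\frac{n}{\omega(\xi_1)}\leq|\xi'||\xi''|\,\frac{n\,a(\xi_1)}t .
\]
One of $\xi',\xi''$ omits the top frequency, so $|\xi'||\xi''|\leq nP\jb{\xi_*}$. This proves \eqref{good}.

\subsection{Case: $\xi\in\cR_t$}
By \eqref{res} we have $|k|\leq2n\jb{\xi_*}/t$. It therefore suffices to prove
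\begin{align}\label{good2}
a(\xi)|m|\ls nP|k|\prod_ia(\xi_i).
\end{align}
Also by \eqref{res}, $a(\xi)|\zeta|\leq2t$ and $a(\xi)|k|\leq2t$. Thus the outer derivative in \eqref{N2} turns the factor $a(\xi)$ into $2t$. For $\pa(g\rho)$ this gives $a(\xi)|m|\ls n$, which implies \eqref{good2}.

\subsubsection{Terms quadratic in $\rho$}
Let $\xi_1,\xi_2$ be the frequencies of the two inputs $\rho$, so that $k=k_1+k_2\neq0$. At least one of them is not the top frequency. Hence $|k_1|+|k_2|\leq3P|k|$. Put $B:=a(\xi_1)a(\xi_2)/t$, so that $1/\omega(\xi_i)\leq B$ whenever $k_i\neq0$.

The symbols of $f\pa_z\psi_{\neq}$ are bounded by $n(|k_1|+|k_2|)B\leq3nP|k|B$. We claim that the symbols of $Q_1$ and $Q_2$ are $O(nB)$. Let $X^{(i)},Y^{(i)}$ be the symbols from Lemma \ref{lem:chain} for the chain that starts at $\xi_i$. We use \eqref{XYsup} on one chain and \eqref{XYint} on the other.

For $\mu^2\phi_\mu^2$ and $(\pa_y\phi_\mu)^2$ we may assume by symmetry that $k_1\neq0$. Then
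\[
\int_0^\infty\mu^2|X^{(1)}X^{(2)}|\,d\mu\leq\int_0^\infty|X^{(1)}|\,d\mu\ls nB,\qquad
\int_0^\infty|Y^{(1)}Y^{(2)}|\,d\mu\ls\frac n{\omega(\xi_1)}\leq nB .
\]
For $(\pa_x\phi_\mu)^2$ we may assume $0<|k_1|\leq|k_2|$. Then $|k_1k_2X^{(1)}X^{(2)}|\leq|X^{(1)}|$, whose integral is $O(nB)$. For $Q_2$, the chain carrying $\pa_x$ has $k_1\neq0$, and
\[
\int_0^\infty|k_1X^{(1)}Y^{(2)}|\,d\mu\leq\frac1{\omega(\xi_1)}\int_0^\infty|Y^{(2)}|\,d\mu\ls nB .
\]
This proves the claim.

It follows that $\pa(f\pa_z\psi_{\neq})$, $\pa\pa_zQ_1$ and $\pa_z^2((1+q)Q_2)$ all satisfy $a(\xi)|m|\ls t\,nP|k|B$. This is \eqref{good2}.

\subsubsection{The term $p\,\pa_z\rho$}
Let $\xi_1=(k,\eta_1)$ be the frequency of $\rho$ and $\xi_2=(0,\eta_2)$ that of $p$. We must bound $a(\xi)|k|$.

If $\xi_1$ is the top frequency, then $\omega(\xi_1)\leq\omega(\xi)\jb{\xi_2}$. So $a(\xi)\leq Pa(\xi_1)$, and \eqref{good2} holds. If $\xi_2$ is the top frequency, and either $t<t_0$ or $|\eta_1|\geq t/4$, then $a(\xi)\leq1+t\ls P$. Again \eqref{good2} holds.

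In the remaining case $|\eta_2-kt|<t/2$. Then $\ell(t,\eta_2)=|k|$ and $|\eta_2|\geq t/2$. Moreover $|r(t,\eta_2)|\leq\omega(\xi)+|\eta_1|$. Hence
\[
a(\xi)|k|\leq\frac{2t|k|}{\omega(\xi)}\ls P\,\chi(t,\eta_2)\,|\eta_2| .
\]
Since $|\eta_2\hat p(\eta_2)|=|\hat q(\eta_2)|$, this case contributes $O(\no{\rho}_X\cG(q))$.

\subsection{The dissipative error}
Consider a chain of $\cE$ of length $j\geq1$, in which $\rho$ has frequency $\xi_0$. Put $\Omega=\max(\omega_0,\omega_j)$. If $k\neq0$, then
\[
a(\xi)|\zeta_j|\leq\omega_j+t\leq\Omega\,a(\xi_0).
\]
The inequality between the outer terms is trivial if $k=0$. Since $\Omega\leq\omega_0+j|\xi_*|$ and $\nu t\leq\delta$, \eqref{Ej} gives
\[
\nu\,a(\xi)|E_j|\ls\nu\,\Omega^\kappa a(\xi_0)\leq\Bigl(\nu\omega_0^\kappa+j\,\frac{\delta\jb{\xi_*}}t\Bigr)a(\xi_0).
\]
By Lemma \ref{lem:weight}(iii), the chain contributes at most $C^j(\cD(\rho)+\no{\rho}_X)\no{q}_X^j$. Summing over $j\geq1$ completes the proof of Proposition \ref{prop:multi}.\qed

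\section{Proof of Theorems \ref{thm:inv} and \ref{thm:diss}}\label{sect:stab}

\subsection{Part I: The analytic solution}

\begin{prop}\label{prop:fixed}
There are $K,\delta_0>0$ with the following property. Let $0\leq\nu\leq1$ and $0<\delta\leq\delta_0$, and suppose that
\[
\delta\log T\leq\lambda_0/8,\qquad\nu T\leq\delta,\qquad\no{\Fin}_{\cA_{\lambda_0}}\leq\eps\leq\delta/K .
\]
Then $T^*>T$, and for $1\leq t\leq T$, in the coordinates $(z,v)$,
\begin{align}\label{bounds}
\no{f}_{\lambda_0/2}+\no{p}_{\lambda_0/2}+\no{U}_{\lambda_0/2}\ls\eps,\qquad
\no{f_{\neq}}_{\lambda_0/2}+t\no{\psi_{\neq}}_{\lambda_0/2}\ls\eps e^{-\beta t/8}.
\end{align}
Moreover, $F(t)$ is holomorphic and $O(\eps)$ on $|\im x|,|\im y|<\lambda_0/4$, and $\no{F(t)}_{H^m}\ls_m\eps$.
\end{prop}

\begin{proof}
We solve \eqref{system} by a contraction argument, with all nonlocal operators defined by the series of Lemma \ref{lem:chain}. For real pairs $(\rho,p)$ put
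\[
Z:=\no{\rho}_X+\cD(\rho)+\tfrac1{12}\bigl(\no{p}_X+\delta\no{q}_X+\delta\cG(q)\bigr).
\]
Assume that $Z/\delta$ is small, so that $\no{q}_X\leq c_0$. With $S:=U+(p+U)q$, define $(\rho',p')$ by
\[
\pa_t\rho'+\nu\omega(D)^\kappa\rho'=-\cN-\nu\cE,\quad\rho'(1)=\Fin,\qquad p'(t)=-\frac1t\int_1^tS\,ds .
\]

By Lemma \ref{lem:weight}(ii), at each frequency,
\[
\pa_t(A|\hat\rho'|)+\Bigl(\frac{\delta\jb{\xi}}t+\frac\nu2\omega^\kappa\Bigr)A|\hat\rho'|\leq A\bigl(|\hat\cN|+\nu|\hat\cE|\bigr).
\]
We integrate and apply Lemma \ref{lem:weight}(i) and Proposition \ref{prop:multi}. This gives
\[
\no{\rho'}_X+\cD(\rho')\leq C_0\eps+CZ^2/\delta .
\]

For functions of $v$ alone, Lemma \ref{lem:weight}(iii) gives $\no{\varphi_1\cdots\varphi_n}_X\leq C^n\prod\no{\varphi_i}_X$, and the same bound holds for chains with bounded symbols. By Lemma \ref{lem:chain},
\[
\no{S}_X\leq\no{\rho}_X+CZ^2/\delta .
\]
The weight $A(t,(0,\eta))$ decreases in $t$, and $\int_s^\infty t^{-2}dt=1/s$. Hence $\no{p'}_X\leq\no{S}_X$. The function $q'=\pa_vp'$ solves $\pa_tq'+q'/t=-\pa_vS/t$, so
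\[
\pa_t(A|\hat q'|)+\Bigl(\frac{\delta\jb{\eta}}t+\chi\Bigr)A|\hat q'|\leq\frac{|\eta|}tA|\hat S| .
\]
Therefore $\no{q'}_X+\cG(q')\leq2\delta^{-1}\no{S}_X$. Altogether, the norm $Z'$ of $(\rho',p')$ satisfies
\[
Z'\leq C_0\eps+\tfrac14Z+CZ^2/\delta .
\]
The same estimates for differences give the Lipschitz constant $\frac14+CZ/\delta$. If $K$ is large, the map is a contraction of the ball $Z\leq2C_0\eps$.

The fixed point satisfies \eqref{bounds}, by Lemma \ref{lem:chain} and Lemma \ref{lem:weight}(i),(iii). For $\psi_{\neq}$ we use $t/\omega_0\leq a$. By Lemma \ref{lem:weight}(i) we also have $\no{q}_{\lambda_0/2}\ls|p|_t\ls\eps$. For small $\delta_0$, the map $v\mapsto v+p$ therefore has a holomorphic inverse on $|\im y|<\lambda_0/4$ with values in $|\im v|<\lambda_0/2$. This gives the holomorphic bound for $F(t,x,y)=f(t,x,v(t,y))$.

Undoing the change of variables, we obtain a function $\theta$ which is smooth in space, with bounded derivatives. It solves a linear drift-diffusion equation with a Lipschitz, divergence free drift. Such an equation has only one bounded classical solution, and that solution satisfies $\no{\theta(t)}_{L^1}\leq\no{\theta(1)}_{L^1}\leq\eps$. By \eqref{gn}, $\theta(t)\in H^m$ and $\no{F(t)}_{H^m}\ls_m\eps$ for every $m$. Formulas \eqref{balak} now identify the drift with $(y,0)+\nabla^\perp\Lam^{-1}\theta$. So $\theta$ is the solution of \eqref{sqg}.
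\end{proof}

Theorem \ref{thm:inv} follows by taking $\nu=0$, $\delta=K\eps$ and $T=\exp(\lambda_0/(8K\eps))$, since $u_2=\pa_z\psi_{\neq}$. The bound for $\pa_z\psi_{\neq}$ follows from \eqref{bounds}.

\subsection{Part II: Large times}
We prove Theorem \ref{thm:diss}. Fix $\gamma$ with $1/(1+\kappa)<\gamma<1$, and take
\[
T=\nu^{-\gamma},\qquad\delta=\frac{\lambda_0}{8\log(1/\nu)} .
\]
For small $\nu$, Proposition \ref{prop:fixed} applies to every $\eps\leq\delta/K$. Since $\no{\theta_{\neq}}_{L^2}^2\leq2\no{\theta}_{L^1}\no{\theta_{\neq}}_{L^\infty}$, it gives
\begin{align}\label{atT}
\no{\theta_{\neq}(t)}_{L^2}\ls\eps e^{-\beta t/16},\qquad\no{F(t)}_{H^7}\ls\eps,\qquad1\leq t\leq T .
\end{align}
The number $\beta T$ is a negative power of $\nu$. So for $t\geq T-1$ and small $\nu$, any factor $e^{-c\beta t}$ absorbs any fixed power of $t$ and of $1/\nu$. In particular, \eqref{bounds} gives $\no{\nabla u}_{L^\infty}+\no{\nabla\theta}_{L^\infty}\ls1$ on $[T-1,T]$.

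From now on we work in the original variables. Let $\eps_2$ be a small constant, and let $[T,T')$ be the maximal interval on which the solution exists and
\begin{align}\label{boot}
\no{\theta_{\neq}}_{H^8}\leq\nu^4,\qquad\no{\bar\theta}_{H^7}\leq\eps_2 .
\end{align}
At $t=T$ these hold strictly, by \eqref{atT} and \eqref{H16} below.

\subsubsection{A high norm}
On $[T-1,T')$, both $\nabla u$ and $\nabla\theta$ are $O(1)$, and $\no{\theta}_{L^2}\ls\eps$. By \eqref{energy} and interpolation, $I=\eps^{-2}\no{\theta}_{H^{16}}^2$ satisfies $\dot I\leq CI-c\nu I^{1+\kappa/32}$. After one unit of time this gives a bound independent of the initial value:
\begin{align}\label{H16}
\no{\theta(t)}_{H^{16}}\ls\eps\nu^{-16/\kappa}\qquad\text{for }t=T\text{ and }t\in[T,T').
\end{align}

\subsubsection{Decay of $\theta_{\neq}$}
We have
\[
\pa_t\theta_{\neq}+(y+U)\pa_x\theta_{\neq}+\pa_y\bar\theta\ \pa_x\Lam^{-1}\theta_{\neq}+\nu\Lam^\kappa\theta_{\neq}=-(u_{\neq}\cdot\nabla\theta_{\neq})_{\neq}.
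\]
We use a multiplier of the type employed in \cite{bgm}. For $k\neq0$ let $\varpi=(k^2+\eta^2)^{1/2}$ and $W=\exp(\ash s)$, where $s$ is $\eta/k$ truncated to $[-1/\nu,1/\nu]$. Then $\nu/3\leq W\leq3/\nu$. We compute $\frac12\frac d{dt}\no{W\hat\theta_{\neq}}_{L^2}^2$.

The operator $y\pa_x$ acts as $-k\pa_\eta$. Together with the dissipation, it produces the damping rate
\[
k\pa_\eta\log W+\nu\varpi^\kappa\geq\frac12\Bigl(\frac{|k|}\varpi+\nu\varpi^\kappa\Bigr)\geq\frac\beta2 .
\]
Indeed, $k\pa_\eta\log W=|k|/\varpi$ where $|\eta/k|<1/\nu$, and $|k|/\varpi\leq\nu$ elsewhere.

Let primes denote values at $(k,\eta')$, and put $d=1+|\eta-\eta'|$. We have $W/W'\leq d^2$, $\varpi/\varpi'\leq d$ and $|\pa_\eta\log W|\leq1/\varpi$. Therefore
\[
\Bigl|\frac W{W'}-1\Bigr|+\frac W{W'}\,\frac{|\eta-\eta'|}{\varpi'}\ls\frac{d^4}{\sqrt{\varpi\varpi'}} .
\]
The operator $U\pa_x$ is skew, so only its commutator with $W$ contributes. By Young's inequality, this commutator and the term containing $\pa_y\bar\theta$ are bounded by
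\[
C\int\jb{\eta}^4|\hat{\bar\theta}|\,d\eta\ \int\frac{|k|}\varpi|W\hat\theta_{\neq}|^2d\xi .
\]
If $\eps_2$ is small, this takes at most half of the damping. By \eqref{boot}, the nonlinear term contributes $O(\nu^{-2}\nu^4\no{W\hat\theta_{\neq}}_{L^2}^2)$, and $\nu^2\ll\beta$. Hence $\no{W\hat\theta_{\neq}}_{L^2}$ decays at rate $\beta/8$. By \eqref{atT},
\[
\no{\theta_{\neq}(t)}_{L^2}\ls\nu^{-2}\eps e^{-\beta t/16}\ls\eps e^{-\beta t/32},\qquad T\leq t<T'.
\]

\subsubsection{Conclusion}
Interpolating with \eqref{H16} gives $\no{\theta_{\neq}}_{H^8}\ls\eps e^{-\beta t/128}\ll\nu^4$. The mean satisfies $\pa_t\bar\theta+\nu\Lam^\kappa\bar\theta=-\pa_y\overline{u_2\theta_{\neq}}$, so
\[
\no{\bar\theta(t)}_{H^7}\leq\no{\bar\theta(T)}_{H^7}+C\int_T^t\no{\theta_{\neq}}_{H^8}^2\,ds\ls\eps .
\]
Both bounds in \eqref{boot} are improved for small $\nu$. Thus $T'=\infty$, and smoothness follows from \eqref{energy}. Finally, $\bar F=\bar\theta$ and $\no{\Phi-ty}_{H^7}\ls\eps t$. For $t\geq T$ this gives $\no{F_{\neq}}_{H^7}\ls t^7\no{\theta_{\neq}}_{H^7}\ls\eps$, which completes the proof of Theorem \ref{thm:diss}.\qed

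\section{Proof of Theorems \ref{thm:limit} and \ref{thm:sharp}}\label{sect:sharp}

The passage to the limit does not use analyticity.

\begin{lem}\label{lem:limit}
Fix $M,L>0$ and $F_*\in H^7$. Consider a sequence of solutions with $\eps\to0$, $0\leq\nu\leq e^{-3L/\eps}$ and $\Fin=\eps F_*$, such that $\no{F(t)}_{H^7}\leq M\eps$ on $[1,e^{L/\eps}]$. Then a subsequence of $G^\eps(\tau):=\eps^{-1}F(e^{\tau/\eps})$ converges in $C([0,L];C^4_{\mathrm{loc}})$. The limit $G$ solves \eqref{hydro}, and satisfies $G(0)=F_*$ and $\no{G(\tau)}_{H^7}\leq M$.
\end{lem}

\begin{proof}
Here constants may depend on $M$. Since $U=H\bar F$, we have $\no{v-y}_{H^7}\ls\eps$. So for small $\eps$ the adapted coordinates are defined, and $f,p$ are $O(\eps)$ in $H^7$. It follows that $\jb{\xi}^3\hat\rho$ and $\jb{\eta}^3\hat q$ are $O(\eps)$ in $L^1$.

For $k\neq0$ we have $t\leq\omega+|\eta|\leq\omega\jb{\xi}$, and hence
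\[
\frac t\omega\leq\jb{\xi},\qquad\Bigl|\frac t\omega-\frac1{|k|}\Bigr|\leq\frac{|\xi|}\omega\leq\frac{\jb{\xi}^2}t .
\]
In the expansion of $t\psi_{\neq}$ from Lemma \ref{lem:chain}, we apply the second bound to the chain $j=0$ and the first to the chains $j\geq1$. As $\rho-f=qf$, this gives
\[
\no{t\psi_{\neq}-|D_z|^{-1}f_{\neq}}_{C^1}\ls\eps^2+\eps/t .
\]
Put $\tilde\psi(t,x,y)=\psi_{\neq}(t,z,v)|_{z=x,\,v=v(t,y)}$. The same bound then holds for $t\tilde\psi-|D_x|^{-1}F_{\neq}$.

The map in \eqref{profile} preserves area, so
\[
\pa_tF+\pa_x\tilde\psi\,\pa_yF-\pa_y\tilde\psi\,\pa_xF=-\nu(\Lam^\kappa\theta)(t,x+\Phi,y).
\]
We have $\no{\Lam^\kappa\theta}_{L^\infty}\ls\no{\theta}_{L^\infty}^{1-\kappa}\no{\nabla\theta}_{L^\infty}^\kappa\ls\eps t^\kappa$. Thus $G^\eps$ satisfies \eqref{hydro} up to an error that is bounded in $L^\infty$ by
\[
C\bigl(\eps+e^{-\tau/\eps}+\eps^{-1}\nu t^{1+\kappa}\bigr)\leq C\bigl(\eps+e^{-\tau/\eps}+\eps^{-1}e^{-L/\eps}\bigr).
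\]
This error is bounded and tends to zero in $L^1(0,L)$. So $G^\eps$ is bounded in $H^7$ and uniformly Lipschitz in $\tau$ with values in $L^\infty$. The Arzel\`a--Ascoli theorem gives the subsequence. The operator $|D_x|^{-1}$ is local in $y$, so we may pass to the limit in the equation.
\end{proof}

\subsection{Proof of Theorem \ref{thm:limit}}
By Theorem \ref{thm:inv}, Lemma \ref{lem:limit} applies with $L=c$. Since $v-y\to0$, the functions $f/\eps$ have the same limit points as $G^\eps$. By \eqref{bounds}, every limit point satisfies $\sup_\tau\no{G(\tau)}_{\lambda_0/2}<\infty$. The nonlinearity in \eqref{hydro} loses one derivative in the scale of Banach algebras $\no{\cdot}_\lambda$. Such a solution is therefore unique, by the abstract Cauchy--Kovalevskaya theorem \cite{nishida}, and the whole family converges.\qed

\subsection{Proof of Theorem \ref{thm:sharp}}
The De Gregorio equation \cite{dg} on $\T$ is
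\begin{align}\label{dg}
\pa_\tau h+w\,\pa_xh=h\,\pa_xw,\qquad w=-|D_x|^{-1}h_{\neq},
\end{align}
so that $\pa_xw=Hh$. Its connection with SQG solutions of the form $y\,h(x,t)$ is known from the work of Castro and C\'ordoba \cite{castro}. We use the following theorem of Jia, Stewart and \v{S}ver\'ak \cite[Theorem 1.1]{jss}.

\smallskip
\noindent\textit{If $h(0)$ has mean zero and is sufficiently close in $C^2$ to $-\sin x$, then \eqref{dg} has a unique global $C^2$ solution. As $\tau\to\infty$, it converges in $H^s$, $s<3/2$, to a function $\alpha\sin(x-x_0)$.}
\smallskip

Take $h(0)=-\sin x+b\sin2x$. By uniqueness $h$ and $w$ are odd, so they vanish at $0$ and $\pi$. Differentiating \eqref{dg} gives $\pa_\tau\pa_xh+w\pa_x^2h=h\pa_x^2w$. As noted in \cite{jss}, the slopes at the zeros are therefore conserved. Thus
\[
\pa_xh(\tau,0)+\pa_xh(\tau,\pi)=4b\neq0\qquad\text{for all }\tau .
\]
This sum vanishes for $\alpha\sin(x-x_0)$. If $h$ were bounded in $C^2$ along a sequence $\tau_n\to\infty$, it would converge in $C^1$ along that sequence, which is impossible. Hence $\no{h(\tau)}_{C^2}\to\infty$.

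Let $C_*$ be a constant with $\no{\pa_yG(\cdot,0)}_{C^2(\T)}\leq C_*\no{G}_{H^7}$. Given $M$, choose $L$ such that $\no{h(L)}_{C^2}>C_*M$. Suppose that the theorem fails for this $L$. Then there is a sequence $\eps\to0$, with $\nu\leq e^{-3L/\eps}$, for which $\no{F(t)}_{H^7}\leq M\eps$ whenever $t\leq e^{L/\eps}$ and $t<T^*$. A bound on $F$ in $H^7$ bounds $\theta$ in $H^7$ on finite time intervals, so $T^*>e^{L/\eps}$. Let $G$ be the limit given by Lemma \ref{lem:limit}.

Put $h_0=G|_{y=0}$ and $h_1=\pa_yG|_{y=0}$. On $y=0$, \eqref{hydro} reads
\[
\pa_\tau h_0-h_1Hh_0-\bigl(|D_x|^{-1}(h_1)_{\neq}\bigr)\pa_xh_0=0 .
\]
This is a linear equation for $h_0$ with $C^1$ coefficients, and $h_0(0)=0$. An $L^2$ estimate gives $h_0\equiv0$. Now differentiate \eqref{hydro} in $y$ and set $y=0$. The terms that contain $h_0$ drop out, and $h_1$ solves \eqref{dg} with $h_1(0)=h(0)$. So $h_1=h$, and
\[
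\no{h(L)}_{C^2}\leq C_*\no{G(L)}_{H^7}\leq C_*M .
\]
This contradicts the choice of $L$.\qed

\section{Appendix}\label{sect:app}

\begin{proof}[Proof of Lemma \ref{lem:weight}]
For $t\geq4$, with $\ell$ and $r\in[-t/2,t/2]$ as in Section \ref{sect:prelim}, define
\[
\Sigma(t,\eta):=\ash r-\frac{2r}t\ash\frac t2,\qquad\chi_0:=\frac\ell{\sqrt{1+r^2}} .
\]
The function $\Sigma$ vanishes when $r=\pm t/2$, so it is continuous. It satisfies $\Sigma(t,0)=0$ and $|\Sigma|\leq\ash(t/2)$. The weight $e^{3\Sigma}$ drops at each resonance and recovers slowly in between.

\textit{Time derivatives.} We have $\pa_tr=-\ell$, $|r|\leq|\eta|$ and $\ell\leq2|\eta|/t$. Hence
\[
|\pa_t\Sigma+\chi_0|\ls|\eta|\,t^{-2}\log t .
\]
For $k\neq0$ we compute $\pa_t(t/\omega)=(k^2+\zeta\eta)/\omega^3$, so that
\[
|\pa_t\log a|\leq\frac{|\xi|}{\omega(\omega+t)} .
\]
Outside $\cR_t$ this is at most $4|\xi|/t^2$. On $\cR_t$ we have $|\xi|\leq2|k|t$, $\ell=|k|$ and $|r|=|\zeta|$. There
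\begin{align}\label{chi}
|\pa_t\log a|\leq2|k|/\omega\leq2\chi_0 .
\end{align}
Consequently there is an absolute constant $K_0$ such that, for all $\xi$ and $t\geq4$,
\begin{align}\label{dM}
\pa_t\log\bigl(ae^{3\Sigma}\bigr)\leq-\chi_0+K_0|\xi|\,t^{-2}\log t .
\end{align}

\textit{Dependence on $\eta$.} Let $d=|\eta-\eta'|$. We claim that
\begin{align}\label{moderate}
|\Sigma(t,\eta)-\Sigma(t,\eta')|\leq6\ash d .
\end{align}
If $d\geq t/2$, this follows from $|\Sigma|\leq\ash(t/2)$. If $d<t/2$, the interval between $|\eta|$ and $|\eta'|$ splits into at most two pieces on which $\ell$ is constant. On each piece $\ash r$ changes by at most $2\ash d$. By concavity, the linear term changes by at most $(2d/t)\ash(t/2)\leq\ash d$. This proves \eqref{moderate}. It follows that
\begin{align}\label{moderate2}
e^{3\Sigma(t,\eta)}\ls\jb{\eta-\eta'}^{18}e^{3\Sigma(t,\eta')},\qquad e^{3\Sigma(t,\eta)}\gtrsim\jb{\eta}^{-18}.
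\end{align}

\textit{Definition of $A$.} Choose $t_0\geq4$ with $K_0\int_{t_0}^\infty s^{-2}\log s\,ds\leq\lambda_0/8$. Put $\hat t=\max(t,t_0)$ and
\[
\lambda(t):=\frac34\lambda_0-\delta\log t-K_0\int_{t_0}^{\hat t}\frac{\log s}{s^2}\,ds\ \geq\ \frac{\lambda_0}2 .
\]
Let $J_k(t)=1$ if $k=0$ or $\nu=0$. Otherwise let $J_k(t)=\exp(\beta(t-t_1)_+/8)$, where $t_1=\max(t_0,1/\beta)$. Define
\[
A(t,\xi):=\jb{\xi}^{40}\,e^{\lambda(t)\jb{\xi}}\,J_k(t)\,\bigl(ae^{3\Sigma}\bigr)(\hat t,\xi).
\]
For $t\leq t_0$, the values of $a$ at the times $t$ and $\hat t$ both lie in $[1,1+t_0]$, so they are comparable. Also $\beta t_1\leq t_0$. Property (i) now follows from \eqref{moderate2}.

By \eqref{dM} and the choice of $\lambda$,
\[
\pa_t\log A\leq-\delta\jb{\xi}/t-\chi+\pa_t\log J_k .
\]
Let $k\neq0$ and $t\geq t_1$. On $\cR_t$, \eqref{chi} gives $\chi+\nu\omega^\kappa\geq1/\omega+\nu\omega^\kappa\geq\beta$. Outside $\cR_t$ we have $\nu\omega^\kappa\geq\nu t^\kappa/4\geq\beta/4$. Thus $\pa_t\log J_k\leq(\chi+\nu\omega^\kappa)/2$ in all cases, and (ii) follows.

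For (iii), we use $\jb{\xi}^{40}\leq n^{40}\jb{\xi_*}^{40}$ and $\jb{\xi}\leq\sum_i\jb{\xi_i}$. We also have $J_k\leq\prod_iJ_{k_i}$, because $k\neq0$ forces some $k_i\neq0$. By \eqref{moderate2}, replacing $e^{3\Sigma(\hat t,\eta)}$ by $\prod_ie^{3\Sigma(\hat t,\eta_i)}$ costs at most $C^nP^{36}$. The factors $\jb{\xi_i}^{40}$ of the frequencies other than $\xi_*$ supply $P^{40}$. This proves (iii).
\end{proof}

\end{document}
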